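\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\Rpi{R\hat{\pi}}
\newcommand\tr{\operatorname{tr}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cyc{\langle g\rangle}

\begin{document}

\title{The center of the Goldman Lie algebra over an arbitrary ring
and the centralizer of a loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the center of the Goldman Lie algebra of every connected
oriented surface over every commutative ring. Over a field of
characteristic $p$ it is spanned by the peripheral loops and the $p$-th
powers of loops. On a hyperbolic surface we also determine the full
centralizer of any loop that is simple or a proper power. In
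characteristic zero it is spanned by the loop itself and the loops
disjoint from it. The proofs use a comparison of crossing angles and a
degeneration of the surface to an $\mathbb{R}$-tree.
\end{abstract}

\section{Introduction}

Fix a connected oriented surface $S$, not necessarily of finite type, and
a commutative ring $R$ with unit. We write $\hat\pi=\hat\pi(S)$ for the
set of free homotopy classes of oriented loops, and call its elements
simply loops. The {\it Goldman Lie algebra} \cite{Go} is the free module
$\Rpi$ with the bracket
$$
[\alpha,\beta]=\sum_{p\in\alpha\cap\beta}
\varepsilon(p;\alpha,\beta)\,|\alpha_p\beta_p|.
$$
Here the representatives are in general position,
$\varepsilon(p;\alpha,\beta)$ is the sign of the intersection at $p$, and
$|\alpha_p\beta_p|$ is the class of the product of the two loops based at
$p$. The bracket vanishes when the geometric intersection number
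$i(\alpha,\beta)$ does, and there is a partial converse.

\begin{thm}[Goldman \cite{Go} Theorem 5.17]\label{Goldman}
If $\alpha$ is simple and $[\alpha,\beta]=0$ in $\mathbb{Z}\hat\pi$,
then $i(\alpha,\beta)=0$.
\end{thm}

We call $\beta$ {\it peripheral} if $i(\alpha,\beta)=0$ for all $\alpha$.
On a compact surface the peripheral loops are the constant loop $1$ and
the powers of the boundary loops. Peripheral loops lie in the center
$Z(\Rpi)$. Etingof \cite{E} proved that they span it for closed surfaces,
in characteristic zero. Kawazumi and Kuno \cite{KK} proved
$Z(\mathbb{Q}\hat\pi(\Sigma_{\infty,1}))=\mathbb{Q}1$ for the surface
$\Sigma_{\infty,1}$ of infinite genus with one end, and conjectured that
$Z(\mathbb{Q}\hat\pi)$ is spanned by loops for every surface.
Kabiraj \cite{Ka1} settled the hyperbolic surfaces of finite type other
than the pair of pants, and Wakuda \cite{W2} settled the pair of pants.
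See also \cite{CK,Ka2,W1} for unoriented loops and for Poisson centers.
All these results are in characteristic zero.

Our first theorem has no hypothesis on the surface or on the ring.
For $\beta\ne1$, let $n(\beta)$ be the largest integer $n$ such that
$\beta$ is an $n$-th power. The loop is {\it primitive} if $n(\beta)=1$,
and a {\it proper power} otherwise.

\begin{thm}\label{center}
An element $\sum_\beta c_\beta\beta\in\Rpi$ is central if and only if
$n(\beta)c_\beta=0$ for every non-peripheral $\beta$.
\end{thm}

Thus over an integral domain of characteristic $p>0$ the center is spanned
by the peripheral loops and the loops $\gamma^p$, and the conjecture of
Kawazumi and Kuno holds over every integral domain. For their surface
we obtain
$$
Z(\Rpi(\Sigma_{\infty,1}))=R1\oplus\bigoplus_{\beta\neq1}
\{c\in R;\ n(\beta)c=0\}\,\beta .
$$

One may ask for much more than the center, namely for all elements that
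commute with one given loop. The closest earlier result concerns a pair of
loops.

\begin{thm}[Wakuda \cite{W2} Theorem 1.2]\label{Wakuda}
Suppose $\chi(S)<0$, $R$ has characteristic zero, and $m\ge2$. Then
$[\gamma^m,\beta]=0$ if and only if $i(\gamma,\beta)=0$ or
$\beta=\gamma^m$.
\end{thm}

Wakuda also treats combinations of $\beta$ and $\beta^{-1}$. For general
linear combinations, the arguments of \cite{Ka1,CK,Ka2,W2} use powers of
the test loop that depend on the combination, or several powers at once.
Our main result shows that one fixed loop is enough. It extends both
Theorem \ref{Goldman} and Theorem \ref{Wakuda} to arbitrary elements of
$\Rpi$.

\begin{thm}\label{main}
Suppose $\pi_1(S)$ is non-abelian and $R$ has no non-zero nilpotent
element. Let $\alpha\neq1$ be simple or a proper power. Then
$u=\sum_\beta c_\beta\beta$ satisfies $[\alpha,u]=0$ if and only if
$$
n(\alpha)n(\beta)c_\beta=0\quad\text{for every $\beta\neq\alpha$ with
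$i(\alpha,\beta)>0$.}
$$
In particular, the centralizer of $\alpha$ in $\mathbb{Q}\hat\pi$ is
spanned by $\alpha$ and the loops $\beta$ with $i(\alpha,\beta)=0$.
\end{thm}

Every compact surface with $\chi(S)<0$ has a {\it filling} loop $\gamma$,
that is, one with $i(\gamma,\beta)>0$ for all non-peripheral $\beta$.

\begin{cor}
If $\gamma$ is such a loop and $m\ge2$, the centralizer of $\gamma^m$ in
$\mathbb{Q}\hat\pi$ is $Z(\mathbb{Q}\hat\pi)\oplus\mathbb{Q}\gamma^m$.
Hence this is a maximal abelian subalgebra, and an element commuting with
$\gamma^2$ and $\gamma^3$ is central.
\end{cor}

The conclusion of Theorem \ref{main} can fail for a primitive non-simple
loop, as Chas \cite{Ch} observed, and it can fail over $\mathbb{Z}/4$.
We do not determine the centralizers in those cases.

The idea of the proof is as follows. We take a longest loop of $u$ that
meets $\alpha$, and the crossing with $\alpha$ of smallest angle on that
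loop. The use of a smallest angle and of zigzag lifts comes from
\cite{CK,Ka2,W2}. So does the observation, made in \cite{W2}, that the
exponent $m\ge2$ supplies a smaller angle when two lifts of $\alpha$ cross.
Those papers compare loops of equal length, whereas we have to compare a
loop with all shorter ones. We find that the chosen term of $[\alpha,u]$
cannot cancel unless the longest loop is a power of the primitive root of
$\alpha$. This suffices for Theorem \ref{center}. In the remaining case the
term can cancel, and a different argument is needed. We degenerate the
metric to a tree, isolate a finite system of linear equations among the
coefficients of $u$, and show that the system is inconsistent.

In \S2 we express the bracket in terms of a Fuchsian group and recall
some facts on trees. In \S3 we study the crossing of smallest angle.
In \S4 we prove Theorem \ref{center}, in a form that also gives the Poisson
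center of the symmetric algebra, and then Theorem \ref{main}. In \S5 we
give the two counterexamples and the version of Theorem \ref{main} for
unoriented loops.

\tableofcontents

\section{The Goldman bracket and hyperbolic geometry}

In \S2 and \S3 we assume that $\pi_1(S)$ is non-abelian. We write the
interior of $S$ as $\mathbb{H}/\Gamma$, where $\mathbb{H}$ is the upper
half plane and $\Gamma$ is a torsion-free Fuchsian group. A loop is then a
conjugacy class of $\Gamma$. We denote the class of $g$ by $|g|$, and put
$n(g)=n(|g|)$.

\subsection{Crossing pairs}

A hyperbolic element $a$ has a translation length $\ell(a)>0$ and an axis
$L_a$, oriented from the repelling point $a^-$ to the attracting point
$a^+$. For other elements we put $\ell=0$. We say that $a$ {\it crosses}
$b$ if both are hyperbolic and their axes meet transversally, and we write
$\varepsilon(a,b)$ for the sign of this intersection.

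We use the following standard facts. Two axes of elements of $\Gamma$ with
a common endpoint coincide. The centralizer of a hyperbolic $g\in\Gamma$ is
the stabilizer of $L_g$; it is infinite cyclic and contains $\cyc$ with
index $n(g)$. There are finitely many conjugacy classes of crossing pairs
$(a,b)\in\alpha\times\beta$, and there is one if and only if
$i(\alpha,\beta)>0$. No two elements of a simple class cross.

We represent a hyperbolic element by its matrix in $SL_2(\mathbb{R})$ of
positive trace. Then
$a=\cosh\frac{\ell(a)}2\,I+\sinh\frac{\ell(a)}2\,N_a$, where
\begin{equation}\label{N}
N_a=\frac1{a^+-a^-}
\begin{pmatrix}a^++a^-&-2a^+a^-\\ 2&-(a^++a^-)\end{pmatrix},
\end{equation}
with the obvious limit if an endpoint is $\infty$. Put
$\kappa(a,b)=\frac12\tr(N_aN_b)$. Multiplying the matrices gives
\begin{equation}\label{trace}
\tfrac12\tr(ab)=\cosh\tfrac{\ell(a)}2\cosh\tfrac{\ell(b)}2
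+\kappa(a,b)\sinh\tfrac{\ell(a)}2\sinh\tfrac{\ell(b)}2 .
\end{equation}
If $b^-=0$ and $b^+=\infty$, then $\kappa(a,b)=(a^++a^-)/(a^+-a^-)$. Hence
$a$ crosses $b$ if and only if $|\kappa(a,b)|<1$. In that case
$\kappa(a,b)$ is the cosine of the angle between the oriented axes, and
\begin{gather}
\frac{1+\kappa(a,b)}{1-\kappa(a,b)}
=\left|\frac{(a^+-b^-)(a^--b^+)}{(a^+-b^+)(a^--b^-)}\right|,
\label{cross}\\
|\ell(a)-\ell(b)|<\ell(ab)<\ell(a)+\ell(b).\label{triangle}
\end{gather}

Let $g=\operatorname{diag}(\mu,\mu^{-1})$ with $\mu>1$. The product of the
fixed points of a matrix $(h_{ij})$ is $-h_{12}/h_{21}$. So the elements
crossing $g$ are the matrices
\begin{equation}\label{normal}
h=G(p,s,q,t):=\begin{pmatrix}p&qt\\ q/t&s\end{pmatrix},\qquad
p,s,t>0,\quad q\ne0,\quad ps=1+q^2 .
\end{equation}
We have $q>0$ if and only if $h^-<0<h^+$, so the sign of $q$ determines
$\varepsilon(h,g)$. Conjugation by $g$ multiplies $t$ by $\mu^2$.

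\begin{lem}\label{positive}
Suppose $a$ crosses $b$. Let $h$ be either $a^jb$ with $j\in\mathbb{Z}$, or
a product of copies of $a$ and $b$ in which $b$ occurs. Then $a$ crosses
$h$, and $\varepsilon(a,h)=\varepsilon(a,b)$.
\end{lem}
\begin{proof}
Make $a$ diagonal. After conjugating by $\operatorname{diag}(1,-1)$ if
necessary, all entries of $b$ are positive. The same then holds for $h$.
\end{proof}

Suppose a hyperbolic element $g=h_1\cdots h_r$ is a product of elements
whose axes pass through one point $O$. The geodesic segments
$$
g^jh_1\cdots h_{i-1}[O,h_iO],\qquad j\in\mathbb{Z},\quad 1\le i\le r,
$$
form a $g$-invariant path, the {\it zigzag} of the product. It runs from
$g^-$ to $g^+$, and so it meets the axis of every element crossing $g$.

\subsection{The coefficients of a bracket}

For hyperbolic classes $\alpha$ and $\beta$ we have
\begin{equation}\label{bracket}
[\alpha,\beta]=n(\alpha)n(\beta)\sum_{(a,b)}\varepsilon(a,b)\,|ab|,
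\end{equation}
where the sum is over the conjugacy classes of crossing pairs in
$\alpha\times\beta$ (cf.\ \cite{CG}). Indeed, these classes correspond to
the transverse intersections of the underlying primitive geodesics, and
each intersection contributes $n(\alpha)n(\beta)$ equal terms. If the two
geodesics have the same image, we push one of them off to its left, which
creates no further intersections.

We allow the coefficients of $u=\sum c_\beta\beta$ to lie in any $R$-module
$M$, and put $[\alpha,u]=\sum c_\beta\otimes[\alpha,\beta]$. For a fixed
hyperbolic class $\alpha$, define a class function on
$\Gamma\setminus\{1\}$ by
$$
c(h)=n(\alpha)\,n(h)\,c_{|h|}.
$$

\begin{lem}\label{coefficient}
For a hyperbolic $g\in\Gamma$, the coefficient of $|g|$ in $[\alpha,u]$,
multiplied by $n(g)$, is
$$
\sum_a\varepsilon(a,g)\,c(a^{-1}g).
$$
The sum is over the $\cyc$-conjugacy classes of elements $a\in\alpha$
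crossing $g$.
\end{lem}
\begin{proof}
By Lemma \ref{positive}, $a$ crosses $g$ if and only if it crosses
$a^{-1}g$, and the signs agree. Hence the terms of (\ref{bracket}) equal to
$|g|$ correspond to the orbits of the centralizer of $g$ on the set of
$a\in\alpha$ crossing $g$. This action is free, so each orbit consists of
$n(g)$ orbits of $\cyc$.
\end{proof}

\subsection{Degeneration to a tree}

The material of this subsection is used only for Theorem \ref{main}.

\begin{thm}[Thurston; see \cite{B,MS}]\label{tree}
Let $S$ be closed of genus at least $2$. There are a free isometric action
of $\pi_1(S)$ on an $\mathbb{R}$-tree $T$, hyperbolic structures $X_j$ on
$S$, and numbers $\epsilon_j>0$ such that, for every $g\in\pi_1(S)$, the
sequence $\epsilon_j\ell_{X_j}(g)$ converges to the translation length
$\|g\|$ of $g$ on $T$.
\end{thm}

To obtain this, take a measured lamination $\lambda$ with positive
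intersection number with every non-trivial loop, for instance the stable
lamination of a pseudo-Anosov map. Its dual tree has
$\|g\|=i(\lambda,g)$ \cite{MS}, and any sequence $X_j$ converging to
$\lambda$ in Thurston's compactification will do \cite{B}. Crossing and its
sign depend only on the cyclic order at infinity, so they are the same for
all $X_j$.

Each $g\ne1$ has an oriented axis $T_g\subset T$. We need two facts about
elements $s,t\neq 1$. For the first, see \cite{CM} \S1 or \cite{Chi}
Chapter 3.
\begin{itemize}
\item[(T1)] If $T_s\cap T_t=\emptyset$, then $\|st\|>\|s\|+\|t\|$.
Otherwise let $\delta\ge0$ be the length of the segment that the axes share
with opposite orientations, where $\delta=0$ if there is none. If
$\delta<\min(\|s\|,\|t\|)$, then $\|st\|=\|s\|+\|t\|-2\delta$.
\item[(T2)] If $\|s\|=\|t\|$ and the axes share a segment of length $\|s\|$
with the same orientation, then $s=t$.
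\end{itemize}
Fact (T2) holds because $s^{-1}t$ fixes the initial point of the segment.

\section{The crossing of smallest angle}

\subsection{Competing factorizations}

Let $\cA\subset\Gamma$ be a conjugation-invariant set of hyperbolic
elements, all of the same length and all with $n(a)=m$. We assume that
\begin{equation}\label{hyp}
m\ge2,\quad\text{or no two elements of $\cA$ cross.}
\end{equation}
Let $a\in\cA$ cross $b\in\Gamma$ at the smallest angle, that is,
\begin{equation}\label{sharp}
\kappa(\tilde a,b)\le\kappa(a,b)\quad
\text{for every $\tilde a\in\cA$ crossing $b$.}
\end{equation}
Put $g=ab$. A {\it competitor} is an element $a'\in\cA$ that crosses $g$
and satisfies $\ell(a'^{-1}g)\le\ell(b)$. The set of competitors is
invariant under conjugation by $g$, and it contains $a$. The next two
lemmas describe it.

\begin{lem}\label{same}
Let $a'$ be a competitor.
\begin{enumerate}
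\item[{\rm(1)}] If $\varepsilon(a',g)=\varepsilon(a,g)$, then $a'$ is
$\cyc$-conjugate to $a$.
\item[{\rm(2)}] If $\varepsilon(a',g)=-\varepsilon(a,g)$, then
$\kappa(a',b)\ge1$.
\end{enumerate}
In both cases $\kappa(a',g)\ge\kappa(a,g)$.
\end{lem}
\begin{proof}
In the notation of (\ref{normal}), let $a=G(p,s,q,t)$ and
$a'=G(p',s',q',t')$. Then
$$
b=a^{-1}g=G(s\mu,\ p/\mu,\ -q,\ t/\mu).
$$
We have $p+s=p'+s'$, and the condition on lengths reads
$s'\mu+p'/\mu\le s\mu+p/\mu$. Hence $p'\ge p$ and $s'\le s$. Since
$\kappa(a,g)=(p-s)/(2\sinh\frac{\ell(a)}2)$, the last assertion follows.

Put $\rho=\mu t'/t$. Then
\begin{equation}\label{aprimeb}
\tr(a'b)=p's\mu+s'p\mu^{-1}-qq'(\rho+\rho^{-1}).
\end{equation}
Since $p's\ge s'p$ and $p's\cdot s'p=(1+q^2)(1+q'^2)\ge(1+|qq'|)^2$, we have
\begin{equation}\label{amgm}
p's\mu+s'p\mu^{-1}\ge\frac{p's+s'p}2\,(\mu+\mu^{-1})\ge(1+|qq'|)\tr g .
\end{equation}
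The first inequality is strict unless $(p',s')=(p,s)$. Note also that, by
(\ref{trace}), the inequality $\tr(a'b)>\tr g=\tr(ab)$ is equivalent to
$\kappa(a',b)>\kappa(a,b)$.

(1) Here $qq'>0$. After conjugating $a'$ by a power of $g$, we may assume
$\mu^{-1}<\rho\le\mu$. Then (\ref{aprimeb}) and (\ref{amgm}) give
$\tr(a'b)\ge\tr g$, with equality only if $a'=a$. Suppose $a'\ne a$. Then
$\kappa(a',b)>\kappa(a,b)>-1$. On the other hand, the off-diagonal entries
of $N_{a'}$ and $N_b$ have opposite signs, so
$\kappa(a',b)<\kappa(a',g)\kappa(b,g)<1$. Thus $a'$ crosses $b$,
contradicting (\ref{sharp}).

(2) Here $qq'<0$, and so $\tr(a'b)>\tr g$. Thus
$\kappa(a',b)>\kappa(a,b)>-1$, and (\ref{sharp}) forces $\kappa(a',b)\ge1$.
\end{proof}

\begin{lem}\label{opposite}
If $a'$ is a competitor with $\varepsilon(a',g)=-\varepsilon(a,g)$, then
some $\cyc$-conjugate of $a'$ has the same oriented axis as $b$.
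\end{lem}
\begin{proof}
Suppose not. We shall find an element $\tilde a$ violating (\ref{sharp}).
Lemma \ref{same} (2) applies to all $\cyc$-conjugates of $a'$, so $L_{a'}$
is disjoint from every $g^jL_b$. Let $O=L_a\cap L_b$. The zigzag of $g=ab$
consists of the translates of $[O,aO]\subset L_a$ and of
$[b^{-1}O,O]\subset L_b$ by the powers of $g$. After conjugating $a'$, we
may therefore assume that $L_{a'}$ meets $[O,aO]$. As $L_a$ meets $L_b$, we
have $L_{a'}\neq L_a$. Hence $a'$ crosses $a$, and $m\ge2$ by (\ref{hyp}).
Write $a=x^m$ and $a'=y^m$ with $x,y\in\Gamma$.

\smallskip
{\it Step 1: the order of the endpoints.}
Take $g^-=0$ and $g^+=\infty$. Reflecting if necessary, we have
$a^-<0<a^+$, and then $b^+<0<b^-$ and $a'^+<0<a'^-$. Since
$\varepsilon(a,b)=\varepsilon(a,g)$, the points $b^-$ and $g^-$ lie on the
same side of $L_a$. Hence $b^+<a^-$ and $b^-<a^+$. It follows that
$(O,aO]$ lies outside the half disc bounded by $L_b$, and therefore so does
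$L_{a'}$. The axes $L_{a'}$ and $L_b$ have no common endpoint, and $L_{a'}$
crosses $L_a$. Thus
$$
a'^+<b^+<a^-<g^-<b^-<a'^-<a^+ .
$$

\smallskip
{\it Step 2: symmetric coordinates.}
Choose a new coordinate $\tau$ on $\mathbb{H}$ in which
$$
a'^+=-1/e,\quad a^-=-e,\quad a'^-=e,\quad a^+=1/e\qquad(0<e<1).
$$
Write $g^-=\xi$ and $g^+=1/\eta$, where $\eta=0$ is allowed. Then
$$
-1/e<b^+<-e<\xi<b^-<e,\qquad|\eta|<e .
$$
By (\ref{N}), $N_a-N_{a'}$ is a positive multiple of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and the
off-diagonal entries of $N_g$ have sum $2(\eta-\xi)/(1-\xi\eta)$. So the
inequality $\kappa(a',g)\ge\kappa(a,g)$ says that $\eta\le\xi$.

All our assumptions are preserved if we replace $(\cA,a,a',b,g,O)$ by
$$
(\cA^{-1},\ a^{-1},\ a'^{-1},\ gb^{-1}g^{-1},\ g^{-1},\ aO).
$$
The symmetric coordinate for the new data is $-1/\tau$, so $(\xi,\eta)$ is
replaced by $(-\eta,-\xi)$. Since $\eta\le\xi$, we may thus assume
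$\xi\ge0$. Then
\begin{equation}\label{half}
0<b^-\quad\text{and}\quad\eta<b^- .
\end{equation}

Put $\zeta=y^{-1}(a^-)$, a point of $(-e,e)$. The reflection
$\tau\mapsto-\bar\tau$ conjugates $y$ to $x$, and the reflection
$\tau\mapsto1/\bar\tau$ conjugates $y^{-1}$ to $x$. Hence
\begin{equation}\label{zeta}
x^{-1}(a'^-)=-\zeta,\qquad x(a'^+)=1/\zeta .
\end{equation}

\smallskip
{\it Step 3: the case $\zeta<b^-$.}
Let $\tilde a=y^{-1}ay\in\cA$. In a coordinate with $a'^-=0$ and
$a'^+=\infty$ we can write
$$
a^+=v,\quad a^-=-w,\quad b^-=-b_1,\quad b^+=-b_2,\qquad
v>0,\quad 0<b_1<w<b_2 .
$$
The map $y^{-1}$ is multiplication by some $\lambda\in(0,1)$, and
$\zeta<b^-$ means $\lambda w>b_1$. So $L_{\tilde a}$, which runs from
$-\lambda w$ to $\lambda v$, crosses $L_b$. The right hand side of
(\ref{cross}) for the pair $(\tilde a,b)$ is
$$
\frac{v+b_1/\lambda}{w-b_1/\lambda}\cdot
\frac{b_2-\lambda w}{b_2+\lambda v}.
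$$
Each factor is larger than its value at $\lambda=1$. Hence
$\kappa(\tilde a,b)>\kappa(a,b)$, a contradiction.

\smallskip
{\it Step 4: the case $\zeta\ge b^-$.}
Let $\tilde a=x^{-1}a'x\in\cA$. By (\ref{half}) and (\ref{zeta}), we have
$a^-<\tilde a^-=-\zeta<b^-$. Order the boundary arc from $a^-$ to $a^+$
through $\infty$ by increasing $1/\tau$, and write $\prec$ for this order.
The map $x$ preserves the order and moves every point of the open arc
forward. The point $x^m(b^+)=g(b^+)$ lies between $b^+$ and $g^+$, and
$\eta<\zeta$. Hence
$$
x^m(b^+)\prec g^+\prec1/\zeta=x(a'^+).
$$
As $m\ge2$, we obtain
$b^+\prec x^{1-m}(a'^+)\preceq x^{-1}(a'^+)=\tilde a^+\prec a^+$.
In a coordinate with $b^-=0$ and $b^+=\infty$ we therefore have
$$
a^-<\tilde a^-<0<a^+<\tilde a^+ .
$$
So $\tilde a$ crosses $b$, and $\kappa(\tilde a,b)>\kappa(a,b)$ by
(\ref{cross}). This is again a contradiction.
\end{proof}

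\subsection{A term that does not cancel}

Let $\alpha=\alpha_0^m$ be a hyperbolic class with $\alpha_0$ primitive,
and assume that $m\ge2$ or $\alpha$ is simple. For $u=\sum c_\beta\beta$
with coefficients in an $R$-module, put
$$
\cB(u)=\{\beta;\ i(\alpha,\beta)>0,\ m\,n(\beta)c_\beta\ne0\}.
$$

\begin{prop}\label{leading}
Let $\beta$ have maximal length in $\cB(u)$, and suppose $\beta$ is not of
the form $\alpha_0^k$ with $k\ge m$. Then there is a crossing pair
$(a,b)\in\alpha\times\beta$ such that $|ab|$ has a non-zero coefficient in
$[\alpha,u]$.
\end{prop}
\begin{proof}
Take $\cA=\alpha$ and $b\in\beta$. Choose $a$ satisfying (\ref{sharp}), and
put $g=ab$. If $a'$ contributes a non-zero term to the sum in Lemma
\ref{coefficient}, then $|a'^{-1}g|\in\cB(u)$, and so $a'$ is a competitor.

Suppose some competitor has sign opposite to that of $a$. By Lemma
\ref{opposite} we may assume that it is $a'=z^m$, where $z\in\alpha_0$ and
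$b=z^k$ with $k\ge1$. By hypothesis $k<m$. Now $a'^{-1}g$ is conjugate to
$az^{k-m}$, and $a$ crosses $z$. By (\ref{triangle}),
$$
\ell(a'^{-1}g)>\ell(a)-(m-k)\ell(z)=\ell(b),
$$
which is impossible for a competitor. By Lemma \ref{same} (1), the sum in
Lemma \ref{coefficient} therefore reduces to
$\varepsilon(a,g)c(b)\ne0$.
\end{proof}

\section{Center and centralizers}

\subsection{Proof of Theorem \ref{center}}

Theorem \ref{center} is the case of the trivial module $M=R$ in the
following result, where $S$ and $R$ are arbitrary.

\begin{thm}\label{module}
Let $M$ be a module over the Lie algebra $\Rpi$. An element
$u=\sum c_\beta\otimes\beta$ of $M\otimes_R\Rpi$ is invariant if and only if
every $c_\beta$ is invariant and $n(\beta)c_\beta=0$ for every
non-peripheral $\beta$.
\end{thm}
\begin{proof}
A loop $\alpha$ acts by
\begin{equation}\label{action}
\alpha\cdot u=\sum(\alpha\cdot c_\beta)\otimes\beta
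+\sum c_\beta\otimes[\alpha,\beta].
\end{equation}
The bracket $[\alpha,\beta]$ is zero if $\beta$ is peripheral, and is
divisible by $n(\beta)$ otherwise. So the condition $n(\beta)c_\beta=0$
makes the second sum vanish. It remains to derive this condition from the
invariance of $u$. Suppose $\beta_0$ is not peripheral and
$n(\beta_0)c_{\beta_0}\ne0$.

Assume first that $\pi_1(S)$ is non-abelian. Choose a primitive $\alpha_0$
with $i(\alpha_0,\beta_0)>0$, and let $\Lambda$ be the maximal length of a
loop occurring in $u$. Two consecutive integers cannot both annihilate
$n(\beta_0)c_{\beta_0}$. So we can choose $m\ge2$ with
$m\,\ell(\alpha_0)>2\Lambda$ and $m\,n(\beta_0)c_{\beta_0}\ne0$. For
$\alpha=\alpha_0^m$, the set $\cB(u)$ is non-empty and contains no
$\alpha_0^k$ with $k\ge m$. Proposition \ref{leading} gives a loop $|ab|$
that occurs in the second sum of (\ref{action}). By (\ref{triangle}) its
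length exceeds $\Lambda$, so it does not occur in the first sum. Hence
$\alpha\cdot u\ne0$, a contradiction.

If $\pi_1(S)$ is abelian and a non-peripheral loop exists, then $S$ is the
torus. Here $\hat\pi=\mathbb{Z}^2$, and $[\alpha,\beta]$ is
$\det(\alpha,\beta)$ times the loop $\alpha+\beta$. Choose $\alpha$ with
$\det(\alpha,\beta_0)=n(\beta_0)$. Adding a large multiple of $\beta_0$ to
$\alpha$, we may assume that the loop $\alpha+\beta_0$ does not occur in
$u$. Its coefficient in (\ref{action}) is then
$n(\beta_0)c_{\beta_0}\ne0$, again a contradiction.
\end{proof}

The symmetric algebra $\operatorname{Sym}(\Rpi)$ is the polynomial ring on
$\hat\pi$, and the Goldman bracket makes it a Poisson algebra. In
characteristic zero its Poisson center was computed in \cite{E,Ka2}.

\begin{cor}
A polynomial $f\in\operatorname{Sym}(\Rpi)$ is Poisson central if and only
if $n(\beta)\,\partial f/\partial\beta=0$ for every non-peripheral $\beta$.
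Over a field of characteristic $p>0$, the Poisson center is generated by
$Z(\Rpi)$ and the $p$-th powers of polynomials.
\end{cor}
\begin{proof}
The condition is sufficient because
$\{\alpha,f\}=\sum_\beta(\partial f/\partial\beta)[\alpha,\beta]$.
Conversely, the map
$f\mapsto\sum_\beta(\partial f/\partial\beta)\otimes\beta$ is equivariant,
so Theorem \ref{module} applies with $M=\operatorname{Sym}(\Rpi)$. Over a
field of characteristic $p$, the condition says that every non-central
loop occurs in $f$ only with exponents divisible by $p$.
\end{proof}

\subsection{Positive words at a self-crossing}\label{s:words}

In this subsection $S$ is closed of genus at least $2$, $\alpha_0$ is a
primitive class two of whose elements cross, and $k>m\ge2$ are integers.
Take a tree $T$ as in Theorem \ref{tree}, scaled so that $\|\alpha_0\|=1$.
Among all crossing pairs of elements of $\alpha_0$, choose $(x,y)$ with
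$\|xy\|$ maximal. Passing to the limit in (\ref{triangle}) gives
$\|xy\|\le2$. By (T1) and (T2) the axes $T_x$ and $T_y$ meet, and
$$
\|xy\|=2-2\Delta,\qquad0\le\Delta<1,
$$
where $\Delta$ is the length they share with opposite orientations.

Let $g$ be a word $x^iy^j$ or $x^iy^jx^{i'}y^{j'}$ with positive exponents
of sum $k+m$. The two or four displayed powers are its {\it syllables}. For
a syllable $s^l$, where $s\in\{x,y\}$, write $g=hs^lh'$ accordingly. We call
the $\cyc$-conjugates of $hsh^{-1}$ the {\it elements of this syllable}. By
Lemma \ref{positive} they cross $g$, with sign $\varepsilon(x,y)$ if $s=x$
and with the opposite sign if $s=y$. Note that
\begin{equation}\label{shorten}
(hsh^{-1})^{-m}g=hs^{l-m}h'.
\end{equation}

\begin{lem}\label{words}
Different syllables have different elements. If $z\in\alpha_0$ crosses $g$
and is not an element of a syllable of exponent at least $m$, then
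$\|z^{-m}g\|>k$.
\end{lem}
\begin{proof}
Let $r\ge0$ be the length of the segment that $T_z$ and $T_g$ share with the
same orientation. We shall show
\begin{equation}\label{goal}
\|g\|\ge k+m-4\Delta,\qquad r<m-2\Delta .
\end{equation}
These imply $r<\min(m,\|g\|)$, because $k>2\Delta$. Then (T1) gives
$\|z^{-m}g\|\ge m+\|g\|-2r>k$, as required.

Let $o$ be the midpoint of $T_x\cap T_y$. Write $g=g_1\cdots g_{k+m}$ with
$g_i\in\{x,y\}$, and consider the $g$-invariant path in $T$ through
$o,\,g_1o,\,g_1g_2o,\dots$. It consists of segments of length $1$, each
lying on the axis of an element of the corresponding syllable.

\smallskip
{\it The case $\Delta=0$.}
The path does not backtrack. So it is $T_g$, and $\|g\|=k+m$. Let $w$ be
the length of $T_x\cap T_y$; by (T2), $w<1$. The axis of an element of a
syllable of exponent $l$ meets $T_g$ in the $l$ unit segments of that
syllable, extended by $w/2$ at each end. This shows that different
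syllables have different elements. If $z$ is an element of a syllable with
$l<m$, then $r=l+w<m$. If $z$ is not an element of any syllable, then by
(T2) the axis $T_z$ contains none of the unit segments with its
orientation. Hence $r<2\le m$.

\smallskip
{\it The case $\Delta>0$.}
The path backtracks by exactly $\Delta/2$ at each junction of two
syllables. After these pieces are removed, a syllable of exponent $l$
leaves a segment of length $l-\Delta>0$, and these segments form $T_g$.
This gives the first inequality of (\ref{goal}). At each junction a
translate of $T_x\cap T_y$, which we call the {\it spur}, is attached to
$T_g$ by one end. It has length $\Delta$. The axis of the preceding
syllable continues forward along the spur, and the axis of the following
syllable continues backward along it. Thus the axis of a syllable element
$s$ meets $T_g$ exactly in the corresponding segment $I_s$, and different
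syllables again have different elements. If $z$ is an element of a
syllable with $l<m$, then $r=l-\Delta\le m-1-\Delta<m-2\Delta$.

Now suppose $z$ is not an element of any syllable. We may assume $r>0$. Put
$I=T_z\cap T_g$. In $\mathbb{H}$, the axis $L_z$ meets the zigzag of
$g=g_1\cdots g_{k+m}$, and so it meets $L_s$ for some syllable element $s$.
We have $z\ne s$ by assumption, and $z\ne s^{-1}$ because $r>0$. So $z$
crosses $s$, and $\|zs\|\le2-2\Delta$ by the choice of $(x,y)$. By (T1) and
(T2), the axes $T_z$ and $T_s$ share a segment of length at least $\Delta$
with opposite orientations.

The three lines $T_z,T_s,T_g$ meet pairwise, so they have a common point.
Along $I$ and $I_s$ the lines $T_z$ and $T_s$ are oriented like $T_g$, so
$I\cap I_s$ is a single point. Say it is the final point of $I$ and the
initial point of $I_s$; the other case is symmetric. The segment
$T_z\cap T_s$ contains this point and no other point of $I_s$, so it
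contains the spur attached there. Let $s'$ be the syllable element for
which $I_{s'}$ immediately precedes $I_s$. Then $T_z$ and $T_{s'}$ share,
with the same orientation, both $I\cap I_{s'}$ and the spur. The length of
$I_{s'}$ is at least $1-\Delta$, and $z\ne s'$. So (T2) gives
$$
\min(r,1-\Delta)+\Delta<1 .
$$
Hence $r<1-\Delta<m-2\Delta$. This proves (\ref{goal}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

The condition in the theorem is sufficient by (\ref{bracket}) and
$[\alpha,\alpha]=0$. For the converse, we may assume that $\alpha$ is not
peripheral. Write $\alpha=\alpha_0^m$ with $\alpha_0$ primitive, and let
$[\alpha,u]=0$. Subtracting a multiple of $\alpha$, we may assume
$c_\alpha=0$. We have to show that $\cB(u)$ is empty.

We first reduce to a closed surface. Choose a compact connected subsurface
$S_0$ with $\chi(S_0)<0$ that contains representatives of the primitive
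roots of $\alpha$ and of the loops of $u$, a simple one being chosen if
$\alpha$ is simple. Take $S_0$ so large that it also contains the finitely
many homotopies which show $[\alpha,u]=0$. On passing to $S_0$, these loops
stay distinct and keep their values of $n$, and positive intersection
numbers stay positive. If $S_0$ has boundary, we pass further to its
double. The double retracts onto $S_0$, so distinctness and the values of
$n$ are again preserved. Positive intersection numbers are preserved too,
as one sees from a hyperbolic metric in which $\partial S_0$ is geodesic.
Thus we may assume that $S$ is closed of genus at least $2$.

Suppose $\cB(u)\ne\emptyset$. By Proposition \ref{leading}, for every
hyperbolic structure the longest loop of $\cB(u)$ is $\alpha_0^k$ with
$k>m$. The integer $k$ is the largest one with $\alpha_0^k\in\cB(u)$, so it
does not depend on the structure. Since $i(\alpha,\alpha_0^k)>0$, two
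elements of $\alpha_0$ cross. In particular $\alpha$ is not simple, and
$m\ge2$. We can now use the notation of \S\ref{s:words}. Passing to the
limit along the structures $X_j$, we get
$$
\|\beta\|\le k\quad\text{for all }\beta\in\cB(u).
$$

Apply Lemma \ref{coefficient} to a word $g$ as in \S\ref{s:words}. By Lemma
\ref{words} and the bound just obtained, only the elements of the syllables
of exponent at least $m$ can contribute. For such a syllable $\sigma$, let
$g_\sigma$ be the word obtained from $g$ by lowering the exponent of
$\sigma$ by $m$. By (\ref{shorten}) we obtain
\begin{equation}\label{system}
\sum_{\sigma=x^l,\ l\ge m}c(g_\sigma)
=\sum_{\sigma=y^l,\ l\ge m}c(g_\sigma).
\end{equation}

Put $C=c(x^k)\ne0$, and write $k=dm+k_0$ with $0\le k_0<m$. For
$1\le j\le d$, equation (\ref{system}) for $g=x^{k-(j-1)m}y^{jm}$ reads
$$
c(x^{k-jm}y^{jm})=c(x^{k-(j-1)m}y^{(j-1)m}).
$$
Hence
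\begin{equation}\label{two}
c(x^{k-jm}y^{jm})=C\qquad(0\le j\le d).
\end{equation}
If $k_0>0$, equation (\ref{system}) for $g=x^{k_0}y^{(d+1)m}$ gives
$0=c(x^{k_0}y^{dm})=C$, a contradiction. Therefore $k=dm$, and $d\ge2$.

Now put $D_{d-1}=0$ and
$$
D_j=c\bigl(x^{(d-2-j)m+1}\,y^{jm}\,x^{m-1}\,y^m\bigr)\qquad(0\le j\le d-2).
$$
By (\ref{two}), $D_0=c(x^{k-m}y^m)=C$. For $1\le j\le d-1$ we apply
(\ref{system}) to
$$
g=x^{(d-1-j)m+1}\,y^{jm}\,x^{m-1}\,y^m .
$$
The first syllable contributes $D_j$. This includes the case $j=d-1$, in
which its exponent is $1<m$. The second syllable contributes $D_{j-1}$, and
the third contributes nothing. Removing the fourth leaves a conjugate of
$x^{k-jm}y^{jm}$, which contributes $C$. Thus
$$
D_j=D_{j-1}+C\qquad(1\le j\le d-1),
$$
and so $0=D_{d-1}=dC$. But $C=mk\,c_{|x^k|}=d\,m^2c_{|x^k|}$. Hence $C^2=0$,
and $C=0$ because $R$ has no non-zero nilpotent element. This contradiction
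proves Theorem \ref{main}. \qed

\section{Appendix: Counterexamples and unoriented loops}

\subsection{The hypotheses of Theorem \ref{main}}

Chas (\cite{Ch} Example 9.1) found distinct loops that intersect
essentially and commute. The centralizer of a primitive loop can in fact
contain infinitely many loops that meet it. Let $S$ be a pair of pants, and
let $\alpha=|xy|$ be a figure eight whose lobes $x$ and $y$ go around two
boundary components. For $s\ge2$, represent $|x^sy|$ by a parallel copy of
$\alpha$ that runs inside the lobe $x$ and makes $s-1$ extra turns there.
It meets $\alpha$ in two points of opposite signs. The corresponding terms
are $|xy\cdot yx^s|$ and $|yx\cdot x^sy|$, and both equal $|x^{s+1}y^2|$.
Hence $[\alpha,|x^sy|]=0$. However $i(\alpha,|x^sy|)>0$, since $\alpha$ is
filling and $|x^sy|$ is not peripheral.

Next we show that nilpotent elements have to be excluded. Represent a loop
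$\alpha$ by a generic immersion $f\colon S^1\to S$. Let $P\subset S^1$ be
the preimage of the set of double points. For $s\in P$, let $\bar s$ be the
other point with the same image, and let $\alpha_s$ be the loop $f$ started
at $s$. Put
$$
w=\sum_{\{s,\bar s\}}|\alpha_s\alpha_{\bar s}|.
$$
We compute brackets with a parallel copy of $f$. It meets $f$ once near
each $t\in P$, and this intersection inserts the loop $\alpha_{\bar t}$.
For $s\ne t$, let $W(s,t)$ be the loop $f$ with $\alpha_{\bar s}$ inserted
at $s$ and $\alpha_{\bar t}$ inserted at $t$. Then
$$
[\alpha,\alpha^2]=2\sum_{s\in P}\pm|\alpha_s^2\alpha_{\bar s}|,\qquad
[\alpha,w]=\sum_{s\in P}\pm|\alpha_s\alpha_{\bar s}^2|
+\sum_{s\ne t}\pm W(s,t).
$$
As $W(s,t)=W(t,s)$, we obtain $[\alpha,\alpha^2+2w]\equiv0\pmod4$. Take
$\alpha=\alpha_0^3$ with $\alpha_0$ primitive and non-simple. The
coefficient of $\alpha^2$ in $\alpha^2+2w$ is odd, and
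$n(\alpha)n(\alpha^2)=18$. So the conclusion of Theorem \ref{main} fails for
$R=\mathbb{Z}/4$.

\subsection{Unoriented loops}

The elements $\sum c_\beta\beta$ with $c_{\beta^{-1}}=c_\beta$ form a Lie
subalgebra of $\Rpi$, the Thurston--Wolpert--Goldman Lie algebra of
unoriented loops. Chas and Kabiraj \cite{CK} conjectured that, in
characteristic zero, two distinct unoriented loops with zero bracket have
disjoint representatives. The following theorem contains the case in which
one of the two loops is a proper power.

\begin{thm}
Let $S$, $R$ and $\alpha$ be as in Theorem \ref{main}, and let
$u=\sum c_\beta\beta$ satisfy $c_{\beta^{-1}}=c_\beta$ for all $\beta$.
Then $[\alpha+\alpha^{-1},u]=0$ if and only if
$n(\alpha)n(\beta)c_\beta=0$ for every $\beta\ne\alpha^{\pm1}$ with
$i(\alpha,\beta)>0$.
\end{thm}
\begin{proof}
We may assume $\alpha$ is hyperbolic. The classes $\alpha$ and
$\alpha^{-1}$ are distinct, since $\Gamma$ has no half turn. So Lemma
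\ref{coefficient} holds for $[\alpha+\alpha^{-1},u]$ with the sum taken over
$\cA=\alpha\cup\alpha^{-1}$. Lemmas \ref{same} and \ref{opposite} apply to
this set. Hence Proposition \ref{leading} holds for
$[\alpha+\alpha^{-1},u]$, the exceptional loops now being
$\alpha_0^{\pm k}$ with $k\ge m$. Lemma \ref{words} and its proof remain
valid when $x,y,z$ are taken in $\alpha_0\cup\alpha_0^{-1}$. We then argue
as in \S\ref{s:proof}, after subtracting $c_\alpha(\alpha+\alpha^{-1})$ from
$u$. The symmetry of $u$ ensures that $c(x^k)\ne0$, whichever of the two
classes contains $x$.
\end{proof}

\end{document}
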